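\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\vd}{\vec{\mathfrak{d}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short construction of prime-free discs]{A short construction of prime-free discs\\ in imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an imaginary quadratic field $K$, let $G_K(X)$ be the largest $r$ such that some disc $\{\alpha\in\OK: N_K(\alpha-\alpha_0)<r\}$ with $N_K(\alpha_0)\le X$ is free of primes. We give a short proof that $G_K(X)\gg_K(\log X)\log_2(X)$, which contains Khale's bound $G_K(X)\gg_K(\log X)\log_2(X)\log_4(X)/\log_3(X)$. The only facts used about primes are the estimates of Chebyshev and Mertens.
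\end{abstract}

\maketitle

\section{Introduction}\label{section-introduction}

Let $K$ be $\Q$ or an imaginary quadratic field, with ring of integers $\OK$ and norm $N_K$. Call $\alpha\in\OK$ prime if it generates a nonzero prime ideal. Put $B(\alpha_0,r)=\{\alpha\in\OK:|N_K(\alpha-\alpha_0)|<r\}$ and
\[
G_K(X)=\max\{r>0: B(\alpha_0,r)\text{ is free of primes for some }\alpha_0\in\OK\text{ with }|N_K(\alpha_0)|\le X\}.
\]
We write $\log_j$ for the $j$th iterate of the logarithm. After the classical work of Westzynthius, Erd\H{o}s and Rankin, and the advances in \cite{fgkt,maynard}, it was shown by Ford, Green, Konyagin, Maynard and Tao \cite{fgkmt} that
\begin{equation}\label{old-bound}
G_K(X)\gg_K(\log X)\frac{\log_2(X)\log_4(X)}{\log_3(X)}
\end{equation}
when $K=\Q$. Khale \cite[Theorem 1.1]{khale} proved \eqref{old-bound} for every imaginary quadratic field. That proof uses a Bombieri--Vinogradov theorem for $K$, a treatment of exceptional zeros, the fundamental lemma of sieve theory, Maynard's weights, a bound for smooth ideals, and the hypergraph covering theorem of \cite{fgkmt}.

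Over $\Q$, two further methods appeared in 2026. The tilted sieve of GPT-5.6 Sol improves \eqref{old-bound}, but still relies on Maynard's weights and hypergraph covering; its elementary part, isolated by Freiberg \cite{freiberg}, stops short of \eqref{old-bound}. The method of OpenAI \cite{openai} needs neither tool, and gives
\[
G_\Q(X)\gg(\log X)\frac{(\log_2(X))^2\log_4(X)}{(\log_3(X))^2}.
\]
One first sieves by the primes up to $x$, and then finds a short translate in which as many as $\delta x$ survivors all become composite. Radomskii \cite{radomskii} and Shatunov \cite{shatunov} have extended this method to other problems over $\Z$. It is the simplest route to \eqref{old-bound} over $\Q$ that we know of, and the work closest to ours. The purpose of this paper is to prove the following by a simpler form of it.

\begin{theorem}\label{mainthm}
For every imaginary quadratic field $K$ and all sufficiently large $X$,
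\[
G_K(X)\gg_K(\log X)\log_2(X).
\]
In particular, \eqref{old-bound} holds.
\end{theorem}

We keep the two-stage plan and the sieve coefficients of \cite{openai}, and replace the analysis of the weight. Comparing with the detailed account of that analysis in \cite[Section 3]{radomskii}, there are three changes.

\begin{enumerate}
\item A large prime divides at most one of the survivors, so the local factors of the weight are correlated, and the earlier argument works with pairwise coprime tuples of divisors. We observe that the true distribution is \emph{exactly} that of an array of independent bits, conditioned on one event (Lemma \ref{conditioning}). In the independent model there are no coprimality conditions and no off-diagonal terms. The conditioning costs one union bound.
\item The earlier argument truncates the weight sharply and uses exponential moments of the coefficients. We use a Lipschitz cutoff. A single first-moment identity then controls both the mass lost in truncation and the contribution of all the uncovered survivors (Lemma \ref{cutoff}).
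\item The earlier argument compares an average over an interval with a complete average, which requires bounds for the expanded coefficients of the weight. We draw the translate from a distribution that is \emph{exactly} uniform to every small modulus (Lemma \ref{transfer}), so there is no remainder to estimate.
\end{enumerate}
As a result, only one divisor sum has to be estimated, and only from below (Lemma \ref{Hlower}).

\subsection{Organization}
Sections \ref{section-notation} and \ref{section-preliminaries} fix notation and list the classical estimates that we use. Section \ref{section-equidistribution} shows that a function built from small moduli, and having positive mean, is positive at a point of small norm. In Section \ref{section-small-primes} we reduce Theorem \ref{mainthm} to Theorem \ref{translate}, a statement about translates. Section \ref{section-coefficients} defines the sieve coefficients and Section \ref{section-model} sets up the independent model. In Section \ref{section-weights} we construct the function to which Section \ref{section-equidistribution} is applied, and deduce Theorem \ref{translate}.

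\subsection{Acknowledgements}
Theorem \ref{translate} is the analogue for $K$ of \cite[Proposition 1.2]{openai}. The coefficients \eqref{lambdadef}, and the idea of squaring a truncated product of the associated divisor sums, come from that paper. Using plain averaging for the small primes, in place of the Erd\H{o}s--Rankin construction, is as in \cite{radomskii,shatunov}. The devices behind our three changes are familiar in other settings. Conditioning independent variables is standard for random combinatorial structures \cite{at}. Bounding the tail of an orthogonal expansion by its first moment is standard for Boolean functions \cite{odonnell}. Removing frequencies one at a time by averaging translates is used for trigonometric polynomials in \cite{ko}. The first step in the proof of Lemma \ref{Hlower} is the usual one from Selberg's sieve \cite[Chapter 3]{hr}. No result from these works is assumed below.

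\section{Notational conventions}\label{section-notation}

From now on $K\subset\mathbb{C}$ is a fixed imaginary quadratic field, and $\OK=\Z+\Z\omega$. All constants may depend on $K$, and on nothing else. The parameter $x$ is always sufficiently large in terms of $K$.

Fraktur letters are nonzero ideals of $\OK$, and $\mf p$ is always prime. The letters $\alpha,\beta,\sigma,\tau$ are elements of $\OK$. We write $N$ for the norm of an element or an ideal, so that $N(\alpha)=|\alpha|^2$. Put
\[
V(w)=\prod_{N(\mf p)\le w}\Big(1-\frac1{N(\mf p)}\Big),\qquad \mf Q=\prod_{N(\mf p)\le x}\mf p.
\]

A function $\OK\to\R$ has \emph{level} $M$ if it is a finite sum of functions, each periodic modulo some ideal of norm at most $M$. A product of functions of levels $M_1$ and $M_2$ has level $M_1M_2$. The \emph{mean} of a periodic function is its average over the residue classes modulo any period.

\section{Preliminaries}\label{section-preliminaries}

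We quote Mertens' theorem for number fields \cite{rosen} in the following weak form.

\begin{theorem}[Mertens]\label{mertens}
For $w\ge2$ we have $V(w)\asymp1/\log w$.
\end{theorem}

We also use Chebyshev's bound $\prod_{p\le x}p\le4^x$. Since $\mf Q$ divides this product of rational primes, we have
\begin{equation}\label{chebyshev}
N(\mf Q)\le16^x\le e^{3x}.
\end{equation}
Finally, $N(m+n\omega)\asymp m^2+n^2$ for $m,n\in\Z$, and so $\#B(0,r)\asymp r$ for $r\ge1$. As $\OK$ has finitely many units, there are $\gg r$ ideals of norm at most $r$. Partial summation gives
\begin{equation}\label{harmonic}
\sum_{N(\mf a)\le w}\frac1{N(\mf a)}\gg\log w\qquad(w\ge2).
\end{equation}

\section{Exact equidistribution}\label{section-equidistribution}

\begin{lemma}\label{transfer}
Let $M\ge1$. A function $h:\OK\to\R$ of level $M$ with positive mean is positive at some $\tau$ with $M^2\ll N(\tau)\ll M^4$.
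\end{lemma}

\begin{proof}
For each integer $1\le q\le M$, choose $\alpha_q$ uniformly from $\{m+n\omega:1\le m,n\le q\}$, independently for different $q$. Put
\[
\tau=\sum_{1\le q\le M}\alpha_q.
\]
Since $\alpha_q$ is uniform modulo $q\OK$ and independent of the other summands, $\tau$ is uniform modulo $q\OK$ for every $q\le M$. An ideal of norm $q$ contains $q$, so $\tau$ is uniform modulo every ideal of norm at most $M$. By linearity, $\E h(\tau)$ equals the mean of $h$. Hence $h(\tau)>0$ for some outcome. In every outcome, both coordinates of $\tau$ lie between $\lfloor M\rfloor$ and $M^2$.
\end{proof}

\section{Sieving by small primes}\label{section-small-primes}

Let $\cP$ be the set of prime ideals with $x^3<N(\mf p)\le e^x$. The remaining sections are devoted to the following statement.

\begin{theorem}\label{translate}
There is a constant $0<\delta\le1$ such that the following holds for large $x$. Let $\beta\in\OK$, and let $\sigma_1,\dots,\sigma_k$ be distinct elements of $B(0,x^2)$, where $1\le k\le\delta x$. Then there is $\tau\equiv\beta\pmod{\mf Q}$ with
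\[
e^{14x}\ll N(\tau)\ll e^{28x}
\]
such that each of $\tau+\sigma_1,\dots,\tau+\sigma_k$ is divisible by a member of $\cP$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainthm} assuming Theorem \ref{translate}]
Put $x=\frac1{30}\log X$ and $y=cx\log x$, where $c>0$ is a small constant. As $\beta$ runs over the classes modulo $\mf Q$, the number of $\sigma\in B(0,y)$ with $\beta+\sigma$ coprime to $\mf Q$ has average
\[
V(x)\cdot\#B(0,y)\ll cx,
\]
by Theorem \ref{mertens}. So if $c$ is small enough, there is a $\beta$ for which this number is at most $\delta x$. List these $\sigma$ as $\sigma_1,\dots,\sigma_k$ (if there are none, take $k=1$ and $\sigma_1=0$), and let $\tau$ be given by Theorem \ref{translate}.

Every element of $B(\tau,y)$ is now divisible by a prime ideal of norm at most $e^x$, either one dividing $\mf Q$ or one in $\cP$. The element itself has norm at least $(|\tau|-\sqrt y)^2>e^x$, so it is not prime. Since $N(\tau)\le e^{30x}=X$, we obtain $G_K(X)\ge y\gg(\log X)\log_2(X)$.
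\end{proof}

\section{Sieve coefficients}\label{section-coefficients}

Fix $1\le k\le x$ and distinct $\sigma_1,\dots,\sigma_k\in B(0,x^2)$. All estimates are uniform in these choices. Let $\sD$ be the set of squarefree ideals of norm at most $e^x$ whose prime factors lie in $\cP$, including the ideal $(1)$. Define
\[
g(\mf d)=\prod_{\mf p\mid\mf d}\frac1{N(\mf p)-k}\quad(\mf d\in\sD),\qquad
H=\sum_{\substack{\mf d\in\sD\\ \mf d\ne(1)}}\frac{g(\mf d)}{\log N(\mf d)}.
\]

\begin{lemma}\label{Hlower}
We have $H\ge c_0$ for a constant $c_0>0$.
\end{lemma}

\begin{proof}
For $\sqrt x\le u\le x$, let $S(u)$ be the sum of $g(\mf d)$ over those $\mf d\in\sD$ with $1<N(\mf d)\le e^u$. An ideal of norm at most $e^u$ factors as $\mf m\mf n$, where all prime factors of $\mf m$ have norm at most $x^3$, and the radical of $\mf n$ is some $\mf d\in\sD$ of norm at most $e^u$. The sum of $1/N(\mf m)$ over all such $\mf m$ is $1/V(x^3)$. The sum of $1/N(\mf n)$ over all $\mf n$ with radical $\mf d$ is $\prod_{\mf p\mid\mf d}(N(\mf p)-1)^{-1}\le g(\mf d)$. Thus, by \eqref{harmonic} and Theorem \ref{mertens},
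\[
u\ll\sum_{N(\mf a)\le e^u}\frac1{N(\mf a)}\le\frac{1+S(u)}{V(x^3)}\ll(1+S(u))\log x.
\]
Since $u\ge\sqrt x$, this gives $S(u)\gg u/\log x$. Writing $1/\log N(\mf d)=\int_{\log N(\mf d)}^\infty u^{-2}\,du$, we conclude that
\[
H\ge\int_{\sqrt x}^x\frac{S(u)}{u^2}\,du\gg\frac1{\log x}\int_{\sqrt x}^x\frac{du}u=\frac12.\qedhere
\]
\end{proof}

Define
\begin{equation}\label{lambdadef}
\lambda((1))=-H,\qquad\lambda(\mf d)=\frac1{\log N(\mf d)}\quad(\mf d\in\sD,\ \mf d\ne(1)),
\end{equation}
and let $\lambda$ vanish outside $\sD$. Directly from the definitions,
\begin{equation}\label{identities}
\sum_{\mf d\in\sD}\lambda(\mf d)g(\mf d)=0,\qquad
\sum_{\mf d\in\sD}\lambda(\mf d)^2g(\mf d)\log N(\mf d)=H,\qquad
A:=\sum_{\mf d\in\sD}\lambda(\mf d)^2g(\mf d)\ge H^2.
\end{equation}
Moreover, $1/\log N(\mf p)<1/(3\log x)\le H$ for $\mf p\in\cP$ by Lemma \ref{Hlower}, and so
\begin{equation}\label{monotone}
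|\lambda(\mf p\mf d)|\le|\lambda(\mf d)|\qquad(\mf p\in\cP,\ \mf d\in\sD).
\end{equation}

\section{An independent model}\label{section-model}

Let $\Omega$ be the finite set of arrays $\xi=(\xi_{\mf p,i})$ of zeros and ones, with rows indexed by $\mf p\in\cP$ and columns by $1\le i\le k$. Each $\tau\in\OK$ gives an array $\xi(\tau)$, whose $(\mf p,i)$ entry is $1$ exactly when $\mf p\mid\tau+\sigma_i$. Our aim is to find a $\tau$ for which $\xi(\tau)$ has no zero column.

From now on, $\PR$ and $\E$ refer to the probability measure on $\Omega$ under which all entries are independent and
\[
\PR(\xi_{\mf p,i}=1)=\frac{g(\mf p)}{1+g(\mf p)}.
\]
Let $\cC$ be the event that every row contains at most one $1$.

\begin{lemma}\label{conditioning}
For any $\Phi:\Omega\to\R$, the mean of $\tau\mapsto\Phi(\xi(\tau))$ is $\E[\Phi\mid\cC]$.
\end{lemma}

\begin{proof}
Take $\tau$ uniform modulo $\prod_{\mf p\in\cP}\mf p$. The rows of $\xi(\tau)$ are independent by the Chinese remainder theorem. For $i\ne j$ we have $0<N(\sigma_i-\sigma_j)<4x^2<x^3$, so the $\sigma_i$ are distinct modulo each $\mf p\in\cP$. Hence row $\mf p$ is the zero vector or one of the $k$ unit vectors, with probabilities in the ratio $(N(\mf p)-k):1:\dots:1$.

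Under $\PR(\,\cdot\mid\cC)$ the rows are also independent, and row $\mf p$ takes the same values, with probabilities in the ratio $1:g(\mf p):\dots:g(\mf p)$. The two ratios agree.
\end{proof}

The variable $g(\mf p)-(1+g(\mf p))\xi_{\mf p,i}$ equals $g(\mf p)$ or $-1$, according as $\xi_{\mf p,i}$ is $0$ or $1$. It has mean $0$ and variance $g(\mf p)$. For $\mf d\in\sD$ put
\[
\chi_{\mf d,i}=\prod_{\mf p\mid\mf d}\big(g(\mf p)-(1+g(\mf p))\xi_{\mf p,i}\big),\qquad
f_i=\sum_{\mf d\in\sD}\lambda(\mf d)\chi_{\mf d,i},\qquad F=f_1\cdots f_k.
\]
By independence, the $\chi_{\mf d,i}$ are orthogonal and $\E\chi_{\mf d,i}^2=g(\mf d)$, so $\E f_i^2=A$. The $f_i$ depend on different columns, so $\E F^2=A^k$. If column $i$ is zero then $\chi_{\mf d,i}=g(\mf d)$ for all $\mf d$. The first identity in \eqref{identities} therefore shows that
\begin{equation}\label{vanishing}
f_i=0\quad\text{whenever column $i$ is zero.}
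\end{equation}

\begin{lemma}\label{collisions}
We have $\E[F^21_{\cC}]\ge A^k/2$.
\end{lemma}

\begin{proof}
On the event $\xi_{\mf p,i}=1$ we have
\[
f_i=\sum_{\mf d\in\sD,\ \mf p\nmid\mf d}\big(\lambda(\mf d)-\lambda(\mf p\mf d)\big)\chi_{\mf d,i}.
\]
The right side is independent of $\xi_{\mf p,i}$. Its second moment is at most $4A$, by orthogonality and \eqref{monotone}. Hence $\E[f_i^2\xi_{\mf p,i}]\le4Ag(\mf p)$. Since the columns are independent,
\[
\E[F^2(1-1_{\cC})]\le\sum_{\mf p\in\cP}\sum_{i<j}\E[F^2\xi_{\mf p,i}\xi_{\mf p,j}]
\le8k^2A^k\sum_{\mf p\in\cP}g(\mf p)^2\ll\frac{A^k}x.
\]
In the last step we used $k\le x$, $g(\mf p)\le2/N(\mf p)$, and the fact that at most two prime ideals have any given norm $n>x^3$. The lemma follows on subtracting this from $\E F^2=A^k$.
\end{proof}

\section{Sieve weights}\label{section-weights}

The function $F$ is supported on arrays with no zero column, but its level is too large for Lemma \ref{transfer} to be useful. We therefore truncate it. For $\vd=(\mf d_1,\dots,\mf d_k)\in\sD^k$, write
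\[
\lambda(\vd)=\prod_{i=1}^k\lambda(\mf d_i),\quad g(\vd)=\prod_{i=1}^kg(\mf d_i),\quad
\chi_{\vd}=\prod_{i=1}^k\chi_{\mf d_i,i},\quad \ell_i=\log N(\mf d_i),\quad \ell=\sum_{i=1}^k\ell_i.
\]
The $\chi_{\vd}$ are orthogonal, with $\E\chi_{\vd}^2=g(\vd)$, and $F=\sum_{\vd}\lambda(\vd)\chi_{\vd}$. Let $\psi(u)=\max(0,1-u/x)$ for $u\ge0$, and define
\[
W=\sum_{\vd\in\sD^k}\psi(\ell)\lambda(\vd)\chi_{\vd},\qquad
W_i=\sum_{\vd\in\sD^k}\psi(\ell-\ell_i)\lambda(\vd)\chi_{\vd}\quad(1\le i\le k).
\]
The cutoff in $W_i$ does not involve $\mf d_i$, so $W_i$ has $f_i$ as a factor. By \eqref{vanishing}, $W_i=0$ whenever column $i$ is zero. Consequently, the function
\[
\Phi=W^2-\sum_{i=1}^k(W_i-W)^2
\]
satisfies
\begin{equation}\label{minorant}
\Phi\le0\quad\text{on every array with a zero column.}
\end{equation}

\begin{lemma}\label{cutoff}
We have
\[
\E(F-W)^2+\sum_{i=1}^k\E(W_i-W)^2\le\frac{2k}{xH}A^k.
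\]
\end{lemma}

\begin{proof}
For $u,v\ge0$, the difference $|\psi(u)-\psi(v)|$ is at most $1$ and at most $|u-v|/x$, so its square is at most $|u-v|/x$. By orthogonality, the left side equals
\[
\sum_{\vd\in\sD^k}\lambda(\vd)^2g(\vd)\Big((\psi(0)-\psi(\ell))^2+\sum_{i=1}^k(\psi(\ell-\ell_i)-\psi(\ell))^2\Big)
\le\frac2x\sum_{\vd\in\sD^k}\lambda(\vd)^2g(\vd)\,\ell.
\]
By \eqref{identities}, the last sum equals $kHA^{k-1}$, which is at most $kA^k/H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{translate}]
Take $\delta=\min(1,c_0/10)$, so that $k\le xH/10$ by Lemma \ref{Hlower}. Since $W^2\ge\frac12F^2-(F-W)^2$, Lemmas \ref{collisions} and \ref{cutoff} give
\[
\E[\Phi1_{\cC}]\ge\frac12\E[F^21_{\cC}]-\E(F-W)^2-\sum_{i=1}^k\E(W_i-W)^2\ge\Big(\frac14-\frac15\Big)A^k>0.
\]
Define
\[
h(\tau)=1_{\tau\equiv\beta\ (\mathrm{mod}\ \mf Q)}\cdot\Phi(\xi(\tau)).
\]
No member of $\cP$ divides $\mf Q$. So, by the Chinese remainder theorem and Lemma \ref{conditioning}, the mean of $h$ is $\E[\Phi\mid\cC]/N(\mf Q)>0$.

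The function $\tau\mapsto\chi_{\vd}(\xi(\tau))$ is periodic modulo $\mf d_1\cdots\mf d_k$, an ideal of norm $e^\ell$. Every nonzero term of $W$ has $\ell<x$, and every nonzero term of $W_i$ has $\ell<x+\ell_i\le2x$. Hence $\Phi(\xi(\tau))$ has level $e^{4x}$, and by \eqref{chebyshev} the function $h$ has level $e^{7x}$.

Lemma \ref{transfer} now provides $\tau$ with $e^{14x}\ll N(\tau)\ll e^{28x}$ and $h(\tau)>0$. For this $\tau$ we have $\tau\equiv\beta\pmod{\mf Q}$ and $\Phi(\xi(\tau))>0$. By \eqref{minorant}, no column of $\xi(\tau)$ is zero. That is, every $\tau+\sigma_i$ is divisible by a member of $\cP$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at}
R.~Arratia and S.~Tavar\'e, \emph{Independent process approximations for random combinatorial structures}, Adv. Math. \textbf{104} (1994), 90--154.

\bibitem{fgkmt}
K.~Ford, B.~Green, S.~Konyagin, J.~Maynard and T.~Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018), 65--105.

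\bibitem{fgkt}
K.~Ford, B.~Green, S.~Konyagin and T.~Tao, \emph{Large gaps between consecutive prime numbers}, Ann. of Math. (2) \textbf{183} (2016), 935--974.

\bibitem{freiberg}
T.~Freiberg, \emph{A tyro's approach to the tilted sieve: beyond the Erd\H{o}s--Rankin bound}, arXiv:2609.28253 (2026).

\bibitem{hr}
H.~Halberstam and H.-E.~Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{khale}
T.~Khale, \emph{Prime-free discs in imaginary quadratic fields}, arXiv:2510.14006 (2025).

\bibitem{ko}
G.~Kozma and F.~Oravecz, \emph{On the gaps between zeros of trigonometric polynomials}, arXiv:math/0601021.

\bibitem{maynard}
J.~Maynard, \emph{Large gaps between primes}, Ann. of Math. (2) \textbf{183} (2016), 915--933.

\bibitem{odonnell}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{openai}
OpenAI, \emph{Improved long gaps between primes}, preprint (2026), \url{https://cdn.openai.com/pdf/51126fac-1b68-4128-9666-c908bcc16033/long_gaps.pdf}.

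\bibitem{radomskii}
A.~Radomskii, \emph{Additive complements to the primes and large gaps between Romanoff numbers}, arXiv:2610.14127 (2026).

\bibitem{rosen}
M.~Rosen, \emph{A generalization of Mertens' theorem}, J. Ramanujan Math. Soc. \textbf{14} (1999), 1--19.

\bibitem{shatunov}
L.~M.~Shatunov, \emph{On a lower bound for the least prime in an arithmetic progression}, arXiv:2612.17770 (2026).

\end{thebibliography}

\end{document}
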